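\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{myDef}[thm]{Definition}

\newcommand{\cp}{\vec{\mathbf{cp}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Discrepancies of perfect matchings in the random hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that perfect matchings of asymptotically optimal discrepancy appear in the random $k$-uniform hypergraph process at the very step at which the last isolated vertex disappears. With high probability, every $r$-coloring of the edges present at that step admits a perfect matching with at least $(1-o(1))\frac{n}{k+r-1}$ edges of one color. This answers a question of Gishboliner, Glock and Sgueglia and a question of H\`an et al., and it strengthens Kahn's hitting time theorem for Shamir's problem. More generally, we show that asymptotic minimum degree theorems on the colors of perfect matchings transfer to the process, simultaneously at all times from the hitting time onwards. In particular, the discrepancy threshold determined by Lu, Ma and Xie for dense hypergraphs is the correct one at all of these times.
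\end{abstract}

\section{Introduction}
A \emph{$k$-graph} $G$ is a family of $k$-element subsets, called edges, of a vertex set $V(G)$, and $|G|$ denotes its number of edges. For $T\subseteq V(G)$, the \emph{degree} $d_G(T)$ counts the edges containing $T$, and $\delta_\ell(G)$ is the least degree of an $\ell$-set. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} if its union is $V(G)$. When the edges of $G$ are colored with $r$ colors, the \emph{color profile} $\cp(M)\in\mathbb{R}^r$ of a matching $M$ lists its number of edges in each color. Throughout, $k\geq 3$ is fixed and $n$ is divisible by $k$.

\subsection{Background}
In an $r$-colored $k$-graph on $n$ vertices, every perfect matching uses some color at least $\frac{n}{rk}$ times. It has \emph{high discrepancy} if it exceeds this bound by $\Omega(n)$. Following the work of Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} on graphs, several papers have asked which hypergraphs contain such a matching under every coloring.

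For dense hypergraphs the answer is known. Let $f^\ell(k)$ be the infimum of all $\alpha$ such that $\delta_\ell(G)\geq\alpha\binom{n-\ell}{k-\ell}$ forces a perfect matching for large $n$. Let $h_r^\ell(k)$ be the corresponding infimum for forcing a perfect matching of high discrepancy in every $r$-coloring. Gishboliner, Glock and Sgueglia \cite{GGS} (for $\ell=k-1$) and Balogh, Treglown and Z\'arate-Guer\'en \cite{BTZ} showed that $h^\ell_r(k)=f^\ell(k)$ when $\ell\geq 2$. Lu, Ma and Xie \cite{LMX}, and independently H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en \cite{HLM}, settled the last case:
\begin{equation}\label{equ:LMX}
h^1_r(k)=\max\{f^1(k),g_r(k)\}.
\end{equation}
Here $g_r(k)$ is the largest limiting value of $\delta_1/\binom{n-1}{k-1}$ among the following colored $k$-graphs $H^*(n,\vec{\mathbf a})$. The entries of $\vec{\mathbf a}=(a_1,\ldots,a_r)$ are non-negative integers with sum $k-1$, and the vertices are split into parts $V_i$ of size $\frac{ra_i+1}{rk}n+O(1)$. The edges of color $i$ are the sets with $a_i+1$ vertices in $V_i$ and $a_j$ vertices in every other $V_j$. Moreover, after the recent proofs of Feige's conjecture it is known that
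\begin{equation}\label{equ:f}
f^\ell(k)=\max\Big\{\tfrac12,\ 1-\big(1-\tfrac1k\big)^{k-\ell}\Big\};
\end{equation}
see \cite{HLWY,MS}.

Much less is known for sparse hypergraphs. Order the $k$-subsets of $[n]$ uniformly at random, and let $H_t$ consist of the first $t$ of them. This is the \emph{random $k$-graph process}. Its \emph{hitting time} $\tau$ is the first $t$ at which $H_t$ has no isolated vertex. With high probability (whp), $\tau=(1+o(1))\frac nk\log n$. We write $H(n,p)$ for the binomial random $k$-graph. Johansson, Kahn and Vu \cite{JKV} solved Shamir's problem by showing that $H(n,p)$ whp has a perfect matching if $p\geq Cn^{1-k}\log n$. Kahn \cite{Kahn} then proved that whp $H_\tau$ already has one.

Gishboliner, Glock and Sgueglia \cite{GGS} asked whether, at the density $p=Cn^{1-k}\log n$, whp every $2$-coloring admits a perfect matching with about $\frac{n}{k+1}$ edges of one color. By a theorem of Alon, Frankl and Lov\'asz \cite{AFL}, this is the correct value for the complete $k$-graph. H\`an et al.\ \cite{HLM} asked for the threshold at which any linear discrepancy is forced. We consider the following common strengthening of these questions.

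\begin{prob}\label{prob}
At which step of the process does every $r$-coloring first admit a perfect matching of high discrepancy? How large is the discrepancy at that step, and what proportion of the edges at each vertex can be deleted without destroying it?
\end{prob}

H\`an et al.\ \cite{HLM} obtained linear discrepancy for $p\geq Cn^{1-k/2}$. Keevash and Michaeli \cite{KM} recently obtained the optimal constant for $p\geq Cn^{2-k}\log n$, and recorded the question of \cite{GGS} as open. Both densities exceed the existence threshold by a power of $n$. Gishboliner, Glock, Michaeli and Sgueglia \cite{GGMS} reached $p=Cn^{1-k}\log n$, but only for a coloring that is fixed before the hypergraph is sampled.

Without colors, Ferber and Kwan \cite{FK} transferred minimum degree theorems to $H(n,p)$ for $p\geq\max\{n^{-k/2+\gamma},Cn^{2-k}\}$. For graphs, color-biased Hamilton cycles in random graphs were studied in \cite{GKM}, and resilience from the hitting time onwards was proved in \cite{Mon,NST}.

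\subsection{Our results}
We solve Problem~\ref{prob}. Our first theorem answers its first two questions.

\begin{thm}\label{thm:opt}
Let $k\geq3$, $r\geq 2$ and $\epsilon>0$. Whp the following hold.
\begin{itemize}
\item[(A).] There is a set $A$ of at most $\epsilon n$ vertices such that $H_\tau[Y]$ has a perfect matching for every $Y\supseteq A$ whose size is divisible by $k$.
\item[(B).] Every $r$-coloring of $H_\tau$ admits a perfect matching with at least $\big(\frac{1}{k+r-1}-\epsilon\big)n$ edges of one color.
\end{itemize}
\end{thm}

The time $\tau$ is best possible, since $H_{\tau-1}$ has an isolated vertex. The constant in (B) is best possible in every $k$-graph. To see this, split the vertices into parts $V_1,\ldots,V_r$, of which the first $r-1$ have size $\lfloor\frac{n}{k+r-1}\rfloor$, and color each edge by the first part that it meets.

The third question is answered by a general transference principle, which requires two definitions.

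\begin{myDef}\label{Def:main}
Let $1\leq\ell<k$, $r\geq1$ and $0<\alpha<1$.
\begin{itemize}
\item A set $\cK\subseteq\{x\in\mathbb{R}_{\geq0}^r:\sum_i x_i=\frac1k\}$ is \emph{$(\ell,\alpha)$-unavoidable} if, for all large $m$ divisible by $k$, every $r$-colored $m$-vertex $k$-graph with minimum $\ell$-degree at least $\alpha\binom{m-\ell}{k-\ell}$ has a perfect matching $M$ with $\cp(M)/m\in\cK$.
\item A spanning subgraph $G$ of $H$ is \emph{$(\ell,\alpha)$-residual} if $d_G(T)\geq\alpha\, d_H(T)$ for every $\ell$-set $T$.
\end{itemize}
\end{myDef}

Distances between profiles are measured in the $\ell_1$-norm. Our main theorem is the following.

\begin{thm}\label{main}
Let $\cK$ be $(\ell,\alpha)$-unavoidable and let $0<\epsilon<1-\alpha$. Whp, simultaneously for all $t\geq\tau$, every $r$-colored $(\ell,\alpha+\epsilon)$-residual subgraph of $H_t$ has a perfect matching $M$ with $\dist(\cp(M)/n,\cK)\leq\epsilon$.
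\end{thm}

Both the subgraph and its coloring may be chosen after the whole process has been revealed. Since the process ends with the complete $k$-graph, the next theorem contains the dense results above, which are used as input in its proof.

\begin{thm}\label{thm:threshold}
For all $k\geq3$, $r\geq2$, $1\leq\ell<k$ and $\epsilon>0$, there is $\gamma>0$ such that whp the following hold for all $t\geq\tau$.
\begin{itemize}
\item[(A).] Every $r$-colored $(\ell,h^\ell_r(k)+\epsilon)$-residual subgraph of $H_t$ has a perfect matching with at least $\frac{n}{rk}+\gamma n$ edges of one color.
\item[(B).] Some $r$-colored $(1,h^1_r(k)-\epsilon)$-residual subgraph of $H_t$ has no perfect matching with more than $\frac n{rk}+o(n)$ edges of one color.
\end{itemize}
\end{thm}

The proofs do not use the theorems of \cite{JKV,Kahn}. Let us outline the argument. We place a bounded-degree hypergraph $Q$, the \emph{template}, on $\rho n$ random vertices, where $\rho$ is a small constant. The given sparse hypergraph has a matching that covers everything outside the template. Edges of $Q$ complete it to a perfect matching, even if a constant proportion of the vertices of $Q$ is forbidden. These edges are fictitious, and a container lemma converts this fault tolerance into a real perfect matching. The fingerprints in that lemma have $O(\rho n\log n)$ edges. For small $\rho$ this is a tiny fraction of $\tau$, which is why we can reach the hitting time.

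The container method is due to Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. Our lemma combines it with the minimal fragments of Park and Pham \cite{PP}. The link between these two subjects was proposed by Campos and Samotij \cite{CS}, and Campos and Cheng \cite{CC} recently proved a general container theorem with logarithmic dependence on the uniformity and the number of vertices. We give a direct proof of the form we need, which has a single logarithmic factor. We also borrow the cover-down step of iterative absorption \cite{GKLO} and the random clusters of Kelly, M\"uyesser and Pokrovskiy \cite{KMP}.

Section~2 collects notation and standard tools. Section~3 proves the container lemma, and Section~4 shows that the template is fault-tolerant. Theorem~\ref{main} is proved in Section~5, and Theorems~\ref{thm:opt} and~\ref{thm:threshold} in Section~6. We close with some remarks.

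\section{Preliminaries}
Until the end of Section~5 we fix $k,r,\ell,\alpha$ and an $(\ell,\alpha)$-unavoidable set $\cK$. All constants may depend on these. Note that $\alpha\geq f^\ell(k)\geq\frac12$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Asymptotic notation refers to $n\to\infty$. Implicit constants and rates depend only on the constants and rates in the hypotheses, never on the particular hypergraphs or sets. \emph{Almost all} vertices means all but $o(n)$. We freely use McDiarmid's inequality and Chernoff's bound, the latter also for sampling without replacement.

Let $K_Y$ be the complete $k$-graph on $Y$. For vertex sets $X_1,\ldots,X_k$, let $e_G(X_1,\ldots,X_k)$ count the tuples in $X_1\times\cdots\times X_k$ that form an edge of $G$. Let $d_G(v,A)$ count the edges $e\ni v$ with $e\setminus\{v\}\subseteq A$.

\begin{myDef}\label{Def:tame}
Let $G$ be a $k$-graph on a set $Y\subseteq[n]$ of size $\Omega(n)$.
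\begin{itemize}
\item $G$ is \emph{tame} if all vertex degrees are $O(\log n)$, every pair lies in at most two edges, and for every $Z\subseteq Y$ the number of edges with at least two vertices in $Z$ is
\[O\big(|Z|(\sqrt{|Z|/n}\,\log n+\sqrt{\log n})\big).\]
\item For $p=\Theta(n^{1-k}\log n)$, $G$ is \emph{$(p,\beta)$-dense} if for all $X_1,\ldots,X_k\subseteq Y$,
\begin{align*}
e_G(X_1,\ldots,X_k)&\leq p|X_1|\cdots|X_k|+o(n\log n),\\
e_G(X_1,\ldots,X_\ell,Y,\ldots,Y)&\geq \beta p|X_1|\cdots|X_\ell||Y|^{k-\ell}-o(n\log n).
\end{align*}
\end{itemize}
\end{myDef}

Taking $X_2=\cdots=X_\ell=Y$ shows that almost all vertices of a $(p,\beta)$-dense $k$-graph have degree at least $(\beta-o(1))p\binom{|Y|}{k-1}$.

Suppose that $G$ is tame with $\delta_1(G)=\Omega(\log n)$, and that $A$ is a uniformly random subset of $Y$ of size $(a+o(1))|Y|$, where $0<a<1$ is fixed. Then for each fixed $\delta>0$ and each vertex $v$,
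\begin{equation}\label{equ:link}
\PP\big(|d_G(v,A)-a^{k-1}d_G(v)|>\delta\, d_G(v)\big)\leq n^{-\Omega(1)}.
\end{equation}
Indeed, $d_G(v,A)$ depends on $O(\log n)$ vertices, each of which changes it by at most two. Their joint law is within a factor $1+o(1)$ of a product measure, so McDiarmid's inequality applies.

Next we record the properties of the process that we need. Put $p_t=t/\binom nk$ and $t_0=\lfloor0.99\frac nk\log n\rfloor$. Call a vertex \emph{small} if its degree in $H_{t_0}$ is less than $\frac1{100}\log n$.

\begin{lem}\label{lem:process}
Fix $\Lambda\geq20$ and let $t_1=\lceil\Lambda n\log n\rceil$. Whp $t_0\leq\tau\leq t_1$ and the following hold.
\begin{itemize}
\item[(A).] $e_{H_t}(X_1,\ldots,X_k)=p_t|X_1|\cdots|X_k|+o(t)$ for all $t\geq t_0$ and all $X_1,\ldots,X_k\subseteq[n]$.
\item[(B).] $H_{t_1}$ is tame. For each $t\geq t_1$, we have $\delta_1(H_t)\geq t/n$, and a uniformly random set of $t_1$ edges of $H_t$ is tame with probability at least $\frac12$.
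\item[(C).] There are at most $n^{0.2}$ small vertices, and no two of them are within distance $4$ in $H_{t_1}$.
\end{itemize}
\end{lem}

\begin{proof}
In $H(n,p_t)$, a deviation of $t(\log n)^{-1/3}$ in (A) has probability $e^{-\omega(n)}$. Since $H(n,p_t)$ has exactly $t$ edges with probability at least $n^{-k}$, a union bound gives (A).

We may couple so that whp $H(n,p^-)\subseteq H_{t_0}\subseteq H_{t_1}\subseteq H(n,p^+)$, where $p^-\binom{n-1}{k-1}=0.98\log n$ and $p^+=2p_{t_1}$. All the bounds on vertex degrees in (B) follow from Chernoff's bound. A given pair lies in three edges of $H(n,p^+)$ with probability $O((\log n/n)^3)$. For a set of size $z$, the expected number of edges meeting it at least twice is $O(z^2\log n/n)$. So, for a large constant $c$, this number exceeds $cz(\sqrt{z/n}\log n+\sqrt{\log n})$ with probability at most $(z/(e^2n))^{z\sqrt{\log n}}$. Multiplying by $(en/z)^z$ and summing over $z$ shows that $H_{t_1}$ is whp tame. The variables $\PP(H_{t_1}\text{ is not tame}\mid H_t)$ form a martingale as $t$ decreases to $t_1$. Doob's maximal inequality now gives the rest of (B).

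A given vertex has degree less than $\frac1{100}\log n$ in $H(n,p^-)$ with probability at most $n^{-0.9}$, even if we ignore $o(n^{k-1})$ prescribed $k$-sets. This bounds the number of small vertices. The expected number of paths with at most four edges in $H(n,p^+)$ is $O(n\log^4n)$. Given such a path, ignore its edges and the $k$-sets containing both of its ends. The degrees of the two ends become independent, so both are below $\frac1{100}\log n$ with probability at most $n^{-1.8}$. This proves (C).
\end{proof}

Degree conditions in dense hypergraphs are inherited by random sets of bounded size.

\begin{lem}\label{lem:sample}
Let $1/m,\xi\ll1/D\ll\epsilon,\zeta,1/\Delta$. Let $F$ be an $m$-vertex $k$-graph in which all but $\xi\binom m\ell$ of the $\ell$-sets have degree at least $(\alpha+\epsilon)\binom{m-\ell}{k-\ell}$. Let $B\subseteq B^+$ be uniformly random vertex sets of prescribed sizes, with $|B|=D$ and $|B^+|\leq(\Delta+1)D$. Then with probability at least $1-\zeta$, every $\ell$-set $T\subseteq B^+$ lies in at least $(\alpha+\frac\epsilon2)\binom D{k-\ell}$ edges of $F[T\cup B]$.
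\end{lem}

\begin{proof}
At the cost of $O(\Delta^2D^2/m)$ in probability, we may sample the vertices independently. Fix the $\ell$ positions forming $T$. The set $T$ is one of the exceptional $\ell$-sets with probability at most $\xi$. Given a non-exceptional $T$, the conclusion fails for $T$ with probability at most $e^{-cD}$ by McDiarmid's inequality, where $c=c(k,\epsilon)>0$. There are at most $((\Delta+1)D)^\ell$ choices of positions.
\end{proof}

Finally, we quote two known results. For the first, disjoint sets $U_1,\ldots,U_k$ have \emph{density} $e_G(U_1,\ldots,U_k)/\prod_i|U_i|$ in $G$. They are \emph{$(\xi,p)$-regular} if this density changes by at most $\xi p$ whenever each $U_i$ is replaced by a subset of size at least $\xi|U_i|$.

\begin{thm}[Sparse weak regularity lemma; see \cite{FK,GGMS}]\label{thm:reg}
For all $k,r$ and $\xi>0$ there are $m_1$ and $\lambda>0$ with the following property. Let $0<p\leq1$, and let $G$ be an $r$-colored $k$-graph on a sufficiently large set $U$, in which any $k$ disjoint sets of size at least $\lambda|U|$ have density at most $2p$. Then $U$ has an equipartition into $m$ parts, with $1/\xi\leq m\leq m_1$, such that all but $\xi\binom mk$ of the $k$-sets of parts are $(\xi,p)$-regular in every color.
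\end{thm}

\begin{thm}[Haxell \cite{Hax}]\label{thm:Haxell}
Let $(\mathcal{L}_v)_{v\in L}$ be finitely many families of non-empty sets of size at most $k$. Suppose that for every non-empty $L'\subseteq L$, no set of at most $2k|L'|$ elements meets all members of $\bigcup_{v\in L'}\mathcal{L}_v$. Then one can choose a member of each $\mathcal{L}_v$ so that the chosen sets are pairwise disjoint.
\end{thm}

\section{Containers and fault tolerance}
This section proves our key lemma. A vertex set \emph{meets} a matching if it intersects one of its edges. In the application, the family $\cI$ below consists of the edge sets that fail to complete a perfect matching. The lemma then says that, inside each container, a few vertices meet every completion that the template provides.

\begin{lem}\label{lem:key}
For every $\eta>0$ there is $C_0=C_0(k,\eta)$ such that the following holds for large $n$. Let $|Y|\leq n$, $N=|K_Y|$ and $\sqrt n\leq\mu\leq N/256$. Let $Q$ be a random subgraph of $K_Y$ such that
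\begin{equation}\label{equ:spread}
\PP(M\subseteq Q)\leq(\mu/N)^{|M|}\quad\text{for every matching }M.
\end{equation}
Let $\cI$ be a down-closed family of subgraphs of $K_Y$. Then there are a family $\cS\subseteq\cI$ and, for each $S\in\cS$, a $k$-graph $C(S)\subseteq K_Y$, with the following properties.
\begin{itemize}
\item[(A).] Each $S\in\cS$ has at most $C_0\mu\log n$ edges, and each $I\in\cI$ satisfies $S\subseteq I\subseteq C(S)$ for some $S\in\cS$.
\item[(B).] For each $S\in\cS$, the least size of a vertex set meeting all matchings $M\subseteq Q\cap C(S)$ with $M\notin\cI$ has expectation at most $\eta\mu$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to show that every non-empty down-closed family $\cD\subseteq\cI$ has a member $S$ with $|S|\leq C_0\mu\log n$ for which $C(S)=\{e:S\cup\{e\}\in\cD\}$ satisfies (B). Indeed, start with $\cD=\cI$, add such an $S$ to $\cS$, delete $S$ and all its supersets from $\cD$, and repeat until $\cD$ is empty. If $I$ is deleted together with $S$, then $S\subseteq I\subseteq C(S)$, because $\cD$ is down-closed.

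Fix $\cD$, assume $\eta\leq1$, and put
\[q=\frac\mu N,\qquad h=\lceil\log_2n\rceil,\qquad s=\frac{\eta\mu}{4kh},\qquad \beta=\frac{\eta}{2^{20}k}.\]
For $S\in\cD$ let $P(S)=\{e\in K_Y:S\cup\{e\}\notin\cD\}$, which is increasing in $S$. For $0\leq i\leq h$, let the random variable $c_i(S)$ be the least size of a vertex set that meets all matchings
\begin{equation}\label{equ:level}
M\subseteq Q\setminus P(S)\quad\text{with}\quad|M|\leq2^i\quad\text{and}\quad S\cup M\notin\cD.
\end{equation}
Then $c_0(S)=0$ and $c_i(S)\leq|Q\setminus P(S)|$. Hence the numbers
\[\phi_i(S)=q|P(S)|+\EE\, c_i(S)\]
lie in $[0,\mu]$. Property (B) will follow from $\EE\,c_h(S)=\phi_h(S)-\phi_0(S)\leq\eta\mu$.

\medskip\noindent\emph{Step 1: choosing $S$.}
Let $S\subseteq S'\in\cD$. Form $Z_i(S,S')$ from a set attaining $c_i(S')$ by adding one vertex of each edge of $Q\cap(P(S')\setminus P(S))$. This set meets every matching $M\subseteq Q\setminus P(S)$ with $|M|\leq2^i$ and $S'\cup M\notin\cD$. By \eqref{equ:spread},
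\begin{equation}\label{equ:Z}
\EE|Z_i(S,S')|\leq\phi_i(S')-q|P(S)|.
\end{equation}
In particular $c_i(S)\leq|Z_i(S,S')|$, and so $\phi_i(S)\leq\phi_i(S')$.

Now choose $S\in\cD$ to maximize
\[h\,\phi_0(S)+\sum_{i=0}^{h-1}\phi_i(S)-\beta|S|.\]
Comparison with the empty set gives $|S|\leq2h\mu/\beta$, as required. By maximality and monotonicity, every $S'\in\cD$ with $S'\supseteq S$ and $|S'\setminus S|\leq128\mu$ satisfies
\begin{equation}\label{equ:stable}
|P(S')\setminus P(S)|\leq\frac{128\beta N}{h}\qquad\text{and}\qquad\sum_{i=0}^{h-1}\big(\phi_i(S')-\phi_i(S)\big)\leq128\beta\mu.
\end{equation}

\noindent\emph{Step 2: a random extension of $S$.}
Let $W$ contain each edge of $K_Y$ independently with probability $64q$, and put $S'=S\cup(W\setminus P(S))$. Let $\mathcal{E}$ be the event that $|W|\leq128\mu$ and $S'\in\cD$. The first condition holds with probability at least $\frac12$. Given such a value of $|W|$, reveal the edges of $W$ in random order, and add to $S$ those outside $P(S)$. As long as the current set lies in $\cD$, the first bound in \eqref{equ:stable} shows that the next edge takes it out of $\cD$ with probability at most $\frac{128\beta N/h}{N-128\mu}\leq\frac{256\beta}h$. Therefore
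\begin{equation}\label{equ:E}
\PP(\mathcal{E})\geq\tfrac12(1-256\beta/h)^{128\mu}\geq\tfrac12e^{-2^{16}\beta\mu/h}=\tfrac12e^{-s/4}.
\end{equation}

\noindent\emph{Step 3: counting fragments.}
For $1\leq i\leq h$ put $m_i=\lceil s/2^i\rceil$ and $u_i=2^im_i\geq s$. Let $\cG_i$ be the family of all unions of $m_i$ pairwise vertex-disjoint matchings $M\subseteq K_Y\setminus P(S)$, each with $|M|\leq2^i$ and $S\cup M\notin\cD$. Its members are matchings with at most $u_i$ edges. Let $\cU_i(W)$ consist of those inclusion-minimal members of $\{A\setminus W:A\in\cG_i\}$ that have more than $u_i/2$ edges.

We count these as in \cite{PP}. For every $F\subseteq K_Y$ containing a member of $\cG_i$, fix one such member $A_F$. If $U\in\cU_i(W)$ and $F=W\cup U$, then $A_F\setminus W\subseteq U$. By minimality equality holds, so $U\subseteq A_F$. Thus each $F$ arises from at most $2^{u_i}$ pairs $(W,U)$. Moreover, the probability of the outcome $W$ is at most $(64q)^{-|U|}$ times that of the outcome $F$. It follows that
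\[\EE\sum_{U\in\cU_i(W)}q^{|U|}\leq2^{u_i}\,64^{-u_i/2}\leq4^{-s}.\]
By \eqref{equ:E}, we can therefore fix an outcome $W$ in $\mathcal{E}$ with
\[\sum_{i=1}^h\sum_{U\in\cU_i(W)}q^{|U|}\leq2he^{s/4}4^{-s}\leq\frac1n.\]
From now on only $Q$ is random. By \eqref{equ:spread}, with probability at least $1-\frac1n$ it contains no member of any $\cU_i(W)$.

\medskip\noindent\emph{Step 4: comparing consecutive levels.}
Consider such a $Q$, let $1\leq i\leq h$, and put $Z=Z_{i-1}(S,S')$. We claim that $Z$ meets every $A\in\cG_i$ with $A\subseteq Q$. Suppose that it misses $A$. Choose a minimal member $U=A'\setminus W$ of $\{A''\setminus W:A''\in\cG_i\}$ with $U\subseteq A\setminus W$. Since $U\subseteq Q$, we have $|U|\leq u_i/2$. So one of the $m_i$ matchings $M$ forming $A'$ has $|M\setminus W|\leq2^{i-1}$. Now $M\setminus W\subseteq A\subseteq Q\setminus P(S)$. Also $S'\cup(M\setminus W)$ contains $S\cup M$, so it is not in $\cD$. Hence $Z$ meets $M\setminus W$, and therefore $A$, a contradiction.

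Take a maximal collection of vertex-disjoint matchings that satisfy \eqref{equ:level} and avoid $Z$. By the claim it has at most $m_i-1$ members, which cover fewer than $ks$ vertices. Together with $Z$, these vertices meet all matchings satisfying \eqref{equ:level}. Thus $c_i(S)\leq|Z|+ks$. For the remaining $Q$ we use $c_i(S)\leq n$. Taking expectations and applying \eqref{equ:Z}, we obtain
\[\phi_i(S)\leq\phi_{i-1}(S')+ks+1.\]
Summing over $1\leq i\leq h$ and using the second bound in \eqref{equ:stable} gives
\[\phi_h(S)-\phi_0(S)\leq128\beta\mu+h(ks+1)\leq\eta\mu.\qedhere\]
\end{proof}

\section{Completing matchings through a template}

\subsection{Two covering lemmas}
The first lemma covers almost all vertices with the right colors. Its concentration step, which selects a single profile, follows an idea of Keevash and Michaeli \cite{KM}.

\begin{lem}\label{lem:almost}
Let $\epsilon>0$. Every $r$-colored $(p,\alpha+\epsilon)$-dense $k$-graph $G$ on a set $U$ has a matching $M$ with $\dist(\cp(M)/|U|,\cK)=o(1)$. In particular, $M$ covers almost all of $U$.
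\end{lem}

\begin{proof}
Fix $\delta>0$ and take $\xi\ll1/D\ll\delta,\epsilon$ with $k\mid D$. Apply Theorem~\ref{thm:reg} to obtain parts $U_1,\ldots,U_m$. Let $F$ be the $k$-graph on $[m]$ formed by the $k$-sets that are regular in every color and have density at least $\frac{\epsilon p}{4r}$ in some color. Give each edge of $F$ such a color.

All but $\sqrt\xi\binom m\ell$ of the $\ell$-sets in $[m]$ lie in at most $\sqrt\xi\binom{m-\ell}{k-\ell}$ irregular $k$-sets. Let $\{i_1,\ldots,i_\ell\}$ be one of them, and put $u=|U|/m$. Then
\[e_G(U_{i_1},\ldots,U_{i_\ell},U,\ldots,U)\geq(\alpha+\epsilon-o(1))\,pu^km^{k-\ell}.\]
Split this count according to the parts containing the last $k-\ell$ vertices. Every choice of parts contributes at most $(1+o(1))pu^k$, and a regular non-edge of $F$ contributes at most $(\frac\epsilon4+o(1))pu^k$. The proportion of choices that are irregular or repeat an index is at most $\sqrt\xi+O(1/m)$. Hence $\{i_1,\ldots,i_\ell\}$ has degree at least $(\alpha+\frac\epsilon2)\binom{m-\ell}{k-\ell}$ in $F$.

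Let $B\subseteq[m]$ be a random $D$-set. By Lemma~\ref{lem:sample}, with probability at least $\frac12$ the $k$-graph $F[B]$ has a perfect matching with profile in $D\cK$. Fix a $\delta$-net $\mathcal{N}\subseteq\cK$ of size bounded in terms of $\delta$ and $r$. For $x\in\mathcal{N}$, let $g_x(B)$ be the minimum of $\|\cp(M)-Dx\|_1$ over all matchings $M$ of $F[B]$. For some $x$ we have $\PP(g_x(B)\leq\delta D)\geq\frac1{2|\mathcal{N}|}$. Replacing one element of $B$ changes $g_x$ by at most one, and $B$ is within $D^2/m$ of an independent sample in total variation. McDiarmid's inequality therefore gives $\EE\,g_x(B)\leq2\delta D$. Splitting $[m]$ at random into $D$-sets and a remainder, we find a matching $M'$ in $F$ with $\|\cp(M')-mx\|_1\leq3\delta m$.

For each edge of $M'$, regularity lets us greedily choose disjoint edges of its color until about $\xi u$ vertices remain in each of its parts. The resulting matching $M$ satisfies $\|\cp(M)/|U|-x\|_1\leq4\delta$. Since $\delta$ was arbitrary, we are done.
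\end{proof}

The second lemma covers an arbitrary small set exactly.

\begin{lem}\label{lem:small}
Let $G$ be tame and let $L$ be a set of $o(n)$ vertices. For each $v\in L$, let $E_v$ be a set of $\Omega(\log n)$ edges of $G$ containing $v$.
\begin{itemize}
\item[(A).] Given a partition of $V(G)$ into classes of bounded size, we can choose $e_v\in E_v$ for all $v\in L$ so that no class meets two of the sets $e_v\setminus\{v\}$.
\item[(B).] Some matching in $\bigcup_{v\in L}E_v$ with at most $|L|$ edges covers $L$.
\end{itemize}
\end{lem}

\begin{proof}
For (A), apply Theorem~\ref{thm:Haxell} after representing each $e\in E_v$ by the set of classes meeting $e\setminus\{v\}$. Suppose that $2k|L'|$ classes violate its hypothesis for some $L'$. Their union with $L'$ has size $O(|L'|)=o(n)$, and $\Omega(|L'|\log n)$ edges have at least two vertices in it. This contradicts tameness.

For (B), tameness implies that every non-empty $L'\subseteq L$ has a vertex $v$ such that only $o(\log n)$ edges at $v$ meet $L'\setminus\{v\}$. Order $L$ by repeatedly placing such a vertex last. Remove from each $E_v$ the $o(\log n)$ edges containing an earlier vertex of $L$, and apply (A) with singleton classes. Go through $L$ in order, and keep $e_v$ unless $v$ lies in an edge already kept. The kept edges cover $L$. If $e_u$ is kept before $e_v$, then $u\notin e_v$ and $v\notin e_u$, so these edges are disjoint.
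\end{proof}

\subsection{The template}\label{subsec:template}
Put $\zeta=\frac1{16k}$. For some $\Delta=\Delta(k)$ and every large $b$, there is a graph $\Gamma$ on $[b]$ with maximum degree at most $\Delta$ that has an edge between any two disjoint sets of size at least $\zeta b$. A random regular graph of large even degree is an example. After the deletion of at most $3\zeta b$ vertices, $\Gamma$ still has a component with at least $(1-4\zeta)b$ vertices. Otherwise the components could be grouped into two sets of size at least $\zeta b$.

Given $\epsilon>0$, choose constants
\[\rho,\xi\ll1/D\ll\epsilon.\]
Let $Y\subseteq[n]$ have size $\Omega(n)$, divisible by $k$, and let $b=\lfloor\rho|Y|/D\rfloor$. Choose disjoint $D$-sets $B_1,\ldots,B_b\subseteq Y$, the \emph{blocks}, uniformly at random. Let $B_j^+$ be the union of $B_j$ and the blocks adjacent to it in $\Gamma$. The \emph{template} on $Y$ is
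\[Q=\bigcup_{j=1}^bK_{B_j^+}.\]
It is a uniformly random copy of a fixed $k$-graph with at most $|Y|/2$ vertices and at most $e_0=b\binom{(\Delta+1)D}k$ edges. There are at most $(k!\,e_0)^j$ ways to prescribe the preimages of the vertices of a matching with $j$ edges so that it lies in $Q$. Each has probability at most $(2/|Y|)^{kj}$. So $Q$ satisfies \eqref{equ:spread} with
\begin{equation}\label{equ:mu}
\mu=D^*b,\qquad\text{where }D^*=2^k\binom{(\Delta+1)D}k.
\end{equation}
It will be important that $D^*$ does not depend on $\rho$.

Call a colored matching $M$ on $Y$ \emph{suitable} if $\dist(\cp(M)/|Y|,\cK)\leq\frac\epsilon2$. A perfect matching of $Y$ that contains a suitable matching has at most $\frac\epsilon2|Y|$ further edges. Hence, whatever their colors, its profile divided by $|Y|$ is within $\epsilon$ of $\cK$.

\begin{lem}\label{lem:template}
Let $G_0$ be an $r$-colored, tame, $(p,\alpha+\epsilon)$-dense $k$-graph on $Y$ with $\delta_1(G_0)=\Omega(\log n)$. Let $C\subseteq K_Y$ be such that all but $\xi\binom{|Y|}\ell$ of the $\ell$-sets have degree at least $(\alpha+\frac\epsilon2)\binom{|Y|-\ell}{k-\ell}$ in $C$. Then with probability at least $\frac12$ the following holds. For every set $Z$ of at most $\zeta b$ vertices, there is a matching $M\subseteq Q\cap C$ avoiding $Z$ such that $G_0\cup M$ has a perfect matching containing a suitable matching of $G_0$.
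\end{lem}

\begin{proof}
Let $R_0$ be the union of the blocks. Call $B_j$ \emph{good} if every $\ell$-set $T\subseteq B_j^+$ lies in at least $(\alpha+\frac\epsilon4)\binom D{k-\ell}$ edges of $C[T\cup B_j]$. By Lemma~\ref{lem:sample}, each block is good with probability at least $1-\frac\zeta3$. Recall that $\alpha\geq\frac12$. By Markov's inequality and \eqref{equ:link}, with probability at least $\frac12$ all of the following hold:
\begin{itemize}
\item[(a)] at most $\zeta b$ blocks are not good;
\item[(b)] almost all $v$ satisfy $d_{G_0}(v,R_0)\geq\frac12p\binom{|R_0|}{k-1}$;
\item[(c)] all but $n^{1-\Omega(1)}$ vertices $v$ satisfy $d_{G_0}(v,Y\setminus R_0)\geq\frac12d_{G_0}(v)$.
\end{itemize}
Fix such an outcome and a set $Z$. Let $Z_0$ be the union of all edges of $G_0$ at the exceptional vertices in (c), so that $|Z_0|=o(n)$. Delete from $\Gamma$ the blocks that are not good or meet $Z\cup Z_0$. There are at most $3\zeta b$ of these, so a component $J$ with at least $(1-4\zeta)b$ vertices remains. Let $R=\bigcup_{j\in J}B_j$. Since $R\subseteq R_0\setminus Z_0$,
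\begin{equation}\label{equ:out}
d_{G_0}(v,Y\setminus R)=\Omega(\log n)\quad\text{for every }v\in Y.
\end{equation}

Let $L_1$ be the set of $v\in Y\setminus R$ with $d_{G_0}(v,R)<\frac15p\binom{|R_0|}{k-1}$. We claim that $|L_1|=o(n)$. Let $X$ be the set of vertices of $L_1$ satisfying the bound in (b). As $|R_0\setminus R|\leq\frac{|R_0|}{4k}$, we have
\[\frac3{10}|X|\,p\binom{|R_0|}{k-1}(k-2)!\leq e_{G_0}(X,R_0\setminus R,R_0,\ldots,R_0)\leq\frac{|X|\,p|R_0|^{k-1}}{4k}+o(n\log n).\]
Since $\frac3{10(k-1)}>\frac1{4k}$, this gives $|X|=o(n)$, and the claim follows.

We now cover $Y\setminus R$ with three matchings of $G_0$. First, by \eqref{equ:out} and Lemma~\ref{lem:small}(B), a matching $M_1$ with $o(n)$ edges covers $L_1$ and avoids $R$. Next, let $U=Y\setminus(R\cup V(M_1))$. As $|Y\setminus U|\leq2\rho|Y|$, the $k$-graph $G_0[U]$ is $(p,\alpha+\epsilon-2k\rho)$-dense. So Lemma~\ref{lem:almost} gives a matching $M_2$ in $G_0[U]$ whose set $L_2\subseteq U$ of uncovered vertices has size $o(n)$. This matching is suitable because $\rho\ll\epsilon$. Finally, $L_2$ is disjoint from $L_1$. By Lemma~\ref{lem:small}(A), it is covered by a matching $M_3$ whose other vertices lie in $R$, and no block meets two edges of $M_3$.

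The vertices still uncovered lie in $R$, and their number is divisible by $k$. Each block $B_j$ with $j\in J$ has lost fewer than $k$ vertices. Root a spanning tree of $\Gamma[J]$, and assign to each $j\in J$ the uncovered vertices of $B_j$. Working from the leaves upwards, let each non-root $j$ pass fewer than $k$ vertices of $B_j$ to its parent, so that the number it keeps is divisible by $k$. The same is then true at the root.

We obtain a partition of the uncovered vertices into sets $B_j'\subseteq B_j^+$ with $|B_j\setminus B_j'|\leq2k$ and $|B_j'|\leq D+\Delta k$. Since $B_j$ is good and $D$ is large,
\[\delta_\ell(C[B_j'])\geq\Big(\alpha+\frac\epsilon4\Big)\binom D{k-\ell}-2kD^{k-\ell-1}\geq\alpha\binom{|B_j'|-\ell}{k-\ell}.\]
By Definition~\ref{Def:main}, each $C[B_j']$ has a perfect matching. Their union $M$ lies in $Q\cap C$ and avoids $Z$, and $M_1\cup M_2\cup M_3\cup M$ is a perfect matching of $Y$.
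\end{proof}

\section{Proof of Theorem~\ref{main}}
We first treat subgraphs with no vertices of very low degree. We do so on all large vertex subsets at once, which will also give Theorem~\ref{thm:opt}.

\begin{lem}\label{lem:core}
Let $0<\epsilon<1-\alpha$ and $0<\kappa<1$. Whp the following holds for all $t\geq t_0$ and all $Y\subseteq[n]$ with $|Y|\geq\kappa n$ and $k\mid|Y|$. Let $G\subseteq H_t[Y]$ be an $r$-colored $k$-graph on $Y$ with $\delta_1(G)\geq\kappa t/n$ and
\begin{equation}\label{equ:deficit}
\sum_{T\in\binom Y\ell}\max\big\{0,\ (\alpha+\epsilon)d_{H_t[Y]}(T)-d_G(T)\big\}\leq n.
\end{equation}
Then $G$ has a perfect matching $M$ with $\dist(\cp(M)/|Y|,\cK)\leq\epsilon$.
\end{lem}

\begin{proof}
Choose constants
\[\rho\ll\theta\ll\sigma\ll\xi\ll1/D\ll\epsilon,\kappa,\]
and use the notation of Subsection~\ref{subsec:template}.

\medskip\noindent\emph{Step 1: the containers.}
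For each $Y$ as in the statement and each $r$-colored $k$-graph $G_0$ on $Y$, let
\[\cI(Y,G_0)=\{I\subseteq K_Y:\text{no perfect matching of }G_0\cup I\text{ contains a suitable matching of }G_0\}.\]
This family is down-closed. Apply Lemma~\ref{lem:key} to it, with the template on $Y$, with $\mu$ from \eqref{equ:mu} and with $\eta=\zeta/(2D^*)$. We obtain a family $\cS(Y,G_0)$ and containers $C(S)$, none of which depend on the process. Since $\eta$ and $D^*$ do not depend on $\rho$, every $S\in\cS(Y,G_0)$ has
\begin{equation}\label{equ:S}
|S|\leq C_0D^*\rho\, n\log n\leq\theta t_0/2.
\end{equation}

Given $(Y,G_0,S)$, let $\mathcal{T}$ be the family of $\ell$-subsets of $Y$ whose degree in $C=C(S)$ is less than $(\alpha+\frac\epsilon2)\binom{|Y|-\ell}{k-\ell}$. For $F\subseteq K_Y$ put $w(F)=\sum_{T\in\mathcal{T}}d_F(T)$, so that $w(C)\leq(\alpha+\frac\epsilon2)w(K_Y)$. We claim that whp
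\begin{equation}\label{equ:w}
w(H_t[Y])\geq p_t\,w(K_Y)-\sigma t\qquad\text{and}\qquad w(H_t\cap C)\leq p_t\,w(C)+\sigma t
\end{equation}
for all $t\geq t_0$ and all $(Y,G_0,S)$ with $G_0\cup S\subseteq H_t$ and $|G_0\cup S|\leq\theta t$.

To see this, work in $H(n,p_t)$ and condition on the presence of $G_0\cup S$. Each edge contributes at most $2^k$ to $w$, so the conditioning changes the means by at most $2^k\theta t\leq\sigma t/2$. Thus \eqref{equ:w} fails with conditional probability at most $2e^{-c\sigma^2t}$, where $c=c(k)>0$. A given union of size $j$ arises from at most $(2r+1)^j$ colored pairs $(G_0,S)$. So the total failure probability is at most
\[2^n\sum_{j\leq\theta t}\frac{((2r+1)t)^j}{j!}\cdot2e^{-c\sigma^2t}\leq2^{n+1}\Big(\frac{e(2r+1)}\theta\Big)^{\theta t}e^{-c\sigma^2t}\leq e^{-c\sigma^2t/2}.\]
Conditioning on exactly $t$ edges and summing over $t$ cost only a polynomial factor, which proves the claim.

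Now fix an outcome of the process that satisfies \eqref{equ:w} and Lemma~\ref{lem:process} with $\Lambda=20/\kappa$. Suppose that $t$, $Y$ and $G$ violate the lemma.

\medskip\noindent\emph{Step 2: choosing $G_0$.}
Put $t'=\min\{t,t_1\}$, and let $G_1$ be the intersection of $G$ with a uniformly random set of $t'$ edges of $H_t$. By Lemma~\ref{lem:process}(B), $G_1$ is tame with probability at least $\frac12$. By Chernoff's bound, we can also arrange that $\delta_1(G_1)\geq\kappa t'/(2n)$ and that
\[e_{G_1}(X_1,\ldots,X_k)=\frac{t'}t\,e_G(X_1,\ldots,X_k)+o(n\log n)\quad\text{for all }X_1,\ldots,X_k\subseteq Y.\]
By \eqref{equ:deficit},
\[e_G(X_1,\ldots,X_\ell,Y,\ldots,Y)\geq(\alpha+\epsilon)\,e_{H_t}(X_1,\ldots,X_\ell,Y,\ldots,Y)-O(n).\]
Hence Lemma~\ref{lem:process}(A) shows that $G_1$ is $(p_{t'},\alpha+\epsilon)$-dense.

Next keep each edge of $G_1$ with probability $\theta/3$. Whp the result is $(\theta p_{t'}/3,\alpha+\epsilon)$-dense, it has at most $0.4\,\theta t$ edges, and almost all vertices keep at least a $\theta/6$ fraction of their edges. Restore all edges of $G_1$ at the other vertices, and call the result $G_0$. Only $o(n\log n)$ edges are restored. So $G_0$, with the colors of $G$, satisfies the hypotheses of Lemma~\ref{lem:template}, and $|G_0|\leq\theta t/2$.

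\medskip\noindent\emph{Step 3: the contradiction.}
No perfect matching of $G$ contains a suitable matching, so $G\in\cI(Y,G_0)$. Choose $S\in\cS(Y,G_0)$ with $S\subseteq G\subseteq C=C(S)$. By \eqref{equ:S}, the bounds \eqref{equ:w} apply. Together with \eqref{equ:deficit}, they give
\[(\alpha+\epsilon)\big(p_tw(K_Y)-\sigma t\big)-n\leq w(G)\leq w(H_t\cap C)\leq\Big(\alpha+\frac\epsilon2\Big)p_tw(K_Y)+\sigma t.\]
Therefore $|\mathcal{T}|\binom{|Y|-\ell}{k-\ell}=w(K_Y)\leq\frac{6\sigma}\epsilon\binom nk$, and so $|\mathcal{T}|\leq\xi\binom{|Y|}\ell$.

We may now apply Lemma~\ref{lem:template} to $G_0$ and $C$. With probability at least $\frac12$, more than $\zeta b$ vertices are needed to meet all matchings $M\subseteq Q\cap C$ with $M\notin\cI(Y,G_0)$. Since $\zeta b/2=\eta\mu$, this contradicts Lemma~\ref{lem:key}(B).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.]
Assume the conclusions of Lemma~\ref{lem:process} with $\Lambda=20$, and of Lemma~\ref{lem:core} with $\epsilon/2$ in place of $\epsilon$ and $\kappa=10^{-4}$. Let $t\geq\tau$ and let $G\subseteq H_t$ be $(\ell,\alpha+\epsilon)$-residual. Summing over the $\ell$-sets containing a vertex $v$ gives $d_G(v)\geq\frac12d_{H_t}(v)>0$. If $t\geq t_1$, then Lemma~\ref{lem:core} applies directly with $Y=[n]$.

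Let $t\leq t_1$. For each small vertex, choose an edge of $G$ containing it. By Lemma~\ref{lem:process}(C), these edges form a matching $M_0$ of size at most $n^{0.2}$. Put $Y=[n]\setminus V(M_0)$. Again by Lemma~\ref{lem:process}(C), the edges at a vertex of $Y$ together meet at most one edge of $M_0$. By tameness, at most $2k$ of them do so. Hence
\begin{equation}\label{equ:mindeg}
\delta_1(G[Y])\geq\tfrac1{200}\log n-2k\geq\kappa t/n.
\end{equation}
Only $O(n^{0.2}\log n)$ edges meet $V(M_0)$, so $G[Y]$ satisfies \eqref{equ:deficit}. Lemma~\ref{lem:core} gives a perfect matching of $G[Y]$ whose normalized profile is within $\epsilon/2$ of $\cK$. Adding $M_0$ changes this normalized profile by $o(1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:opt} and~\ref{thm:threshold}}
We use the following sparse version of the Alon--Frankl--Lov\'asz theorem.

\begin{thm}[Gishboliner, Glock, Michaeli and Sgueglia \cite{GGMS}; see also \cite{KM}]\label{thm:GGMS}
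If $pn^{k-1}\to\infty$, then whp every $r$-coloring of $H(n,p)$ contains a monochromatic matching with at least $\big(\frac1{k+r-1}-o(1)\big)n$ edges.
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:opt}.]
We may assume $\epsilon<1$. Define $M_0$ as in the previous proof for $G=H_\tau$, and let $G'=H_\tau-V(M_0)$. This $k$-graph is tame, and $\delta_1(G')=\Omega(\log n)$ by \eqref{equ:mindeg}. By \eqref{equ:link}, there is a set $A_0\subseteq V(G')$ of size $\lfloor\epsilon n/2\rfloor$ such that $d_{G'}(v,A_0)\geq\frac12(\epsilon/2)^{k-1}d_{G'}(v)$ for all but $n^{1-\Omega(1)}$ vertices $v$. Let $A$ be the union of $A_0$, $V(M_0)$ and all edges of $G'$ at the exceptional vertices. Then $|A|\leq\epsilon n$.

Let $Y\supseteq A$ have size divisible by $k$, and put $Y'=Y\setminus V(M_0)$. For some $\kappa=\kappa(k,\epsilon)>0$ we have $|Y'|\geq\kappa n$ and $\delta_1(H_\tau[Y'])\geq\kappa\tau/n$. Apply Lemma~\ref{lem:core} to $H_\tau[Y']$, with $r=\ell=1$, $\cK=\{1/k\}$ and a fixed $\alpha\in(f^1(k),1)$. The sum in \eqref{equ:deficit} is zero, so $H_\tau[Y']$ has a perfect matching. Adding $M_0$ proves (A).

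For (B), take a set $A$ as in (A) of size at most $\epsilon n/2$. Whp $H_\tau$ contains $H(n,p^-)$ from the proof of Lemma~\ref{lem:process}. So every coloring has a monochromatic matching as in Theorem~\ref{thm:GGMS}. Discard its at most $|A|$ edges that meet $A$. The uncovered set now contains $A$, and hence it spans a perfect matching.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}.]
We may assume that $\epsilon$ is small. By the definition of $h^\ell_r(k)$, for some $0<\gamma<\epsilon/2$ the set of profiles $x$ with $\max_ix_i\geq\frac1{rk}+2\gamma$ is $(\ell,h_r^\ell(k)+\frac\epsilon2)$-unavoidable. Theorem~\ref{main}, with $\gamma$ in place of $\epsilon$, gives (A).

For (B), by \eqref{equ:LMX} and \eqref{equ:f} there is a $k$-graph $F$ on $[n]$ with $\delta_1(F)\geq(h_r^1(k)-\frac\epsilon2)\binom{n-1}{k-1}$ of one of two kinds. Either $F=H^*(n,\vec{\mathbf a})$, or $F$ consists of all $k$-sets meeting a fixed set of size $\lfloor(1-c)\frac nk\rfloor$, for a small constant $c>0$. In both cases $F$ is determined by a partition into boundedly many parts. So Lemma~\ref{lem:process}(A) shows that almost all vertices $v$ satisfy $d_{F\cap H_t}(v)\geq(h_r^1(k)-\epsilon)d_{H_t}(v)$.

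Add to $F\cap H_t$ all edges of $H_t$ at the other vertices, and color any uncolored edges arbitrarily. The result is $(1,h^1_r(k)-\epsilon)$-residual, and each of its matchings has only $o(n)$ edges outside $F$. In the second case it therefore has no perfect matching. In the first case, a perfect matching with $x_i$ edges of color $i$ satisfies $|V_i|=a_i\frac nk+x_i+o(n)$, and so $x_i=\frac n{rk}+o(n)$.
\end{proof}

\section{Concluding remarks}
Lu, Ma and Xie \cite{LMX} suspected, for codegree conditions in dense hypergraphs, that high discrepancy follows almost immediately after existence. In the random process we have shown that there is no delay at all. We end with three remarks.

\begin{itemize}
\item Theorem~\ref{thm:opt}(A) implies that every matching of $H_\tau$ extends to a perfect matching after the deletion of $o(n)$ edges. Thus, for every assignment of weights in $[0,1]$ to the edges of $H_\tau$, the heaviest perfect matching is within $o(n)$ of the heaviest matching. We have not tried to find the true order of this error.

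\item For $\ell\geq2$, the constant $h^\ell_r(k)$ in Theorem~\ref{thm:threshold}(A) is optimal for the process as a whole, as its last step shows. We do not claim that it is optimal at each time. Near $\tau$, most $\ell$-sets of positive degree have degree one, so the residual condition is very restrictive.

\item Lemma~\ref{lem:key} applies to any down-closed family, provided that the completions supplied by the template are matchings. It would be interesting to find a template for loose Hamilton cycles, and to decide whether they too appear with optimal discrepancy as soon as they appear at all.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AFL} N. Alon, P. Frankl and L. Lov\'asz, The chromatic number of Kneser hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986).

\bibitem{BCJP} J. Balogh, B. Csaba, Y. Jing and A. Pluh\'ar, On the discrepancies of graphs, \emph{Electron. J. Combin.} 27 (2020).

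\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{BTZ} J. Balogh, A. Treglown and C. Z\'arate-Guer\'en, A note on color-bias perfect matchings in hypergraphs, \emph{SIAM J. Discrete Math.} 38 (2024).

\bibitem{CC} Campos and Cheng, Containers meets Park--Pham, arXiv:2612.07914.

\bibitem{CS} M. Campos and W. Samotij, Towards an optimal hypergraph container lemma, arXiv:2408.06617.

\bibitem{FK} A. Ferber and M. Kwan, Dirac-type theorems in random hypergraphs, \emph{J. Combin. Theory Ser. B} 155 (2022).

\bibitem{GGMS} L. Gishboliner, S. Glock, P. Michaeli and A. Sgueglia, Defect and transference versions of the Alon--Frankl--Lov\'asz theorem (2026).

\bibitem{GGS} L. Gishboliner, S. Glock and A. Sgueglia, Tight Hamilton cycles with high discrepancy, \emph{Combin. Probab. Comput.} (2025).

\bibitem{GKM} L. Gishboliner, M. Krivelevich and P. Michaeli, Color-biased Hamilton cycles in random graphs, \emph{Random Structures Algorithms} 60 (2022).

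\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{HLM} H. H\`an, R. Lang, J. P. Marciano, M. Pavez-Sign\'e, N. Sanhueza-Matamala, A. Treglown and C. Z\'arate-Guer\'en, Colour-bias perfect matchings in hypergraphs, preprint (2024).

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.

\bibitem{Hax} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).

\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs, \emph{Random Structures Algorithms} 33 (2008).

\bibitem{Kahn} J. Kahn, Hitting times for Shamir's problem, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{KM} P. Keevash and P. Michaeli, A very robust Ramsey theorem for hypergraph matchings, arXiv:2611.25893.

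\bibitem{KMP} T. Kelly, A. M\"uyesser and A. Pokrovskiy, Optimal spread for spanning subgraphs of Dirac hypergraphs, \emph{J. Combin. Theory Ser. B} 169 (2024).

\bibitem{LMX} H. Lu, J. Ma and S. Xie, Discrepancies of perfect matchings in hypergraphs, preprint (2024).

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{Mon} R. Montgomery, Hamiltonicity in random graphs is born resilient, \emph{J. Combin. Theory Ser. B} 139 (2019).

\bibitem{NST} R. Nenadov, A. Steger and M. Truji\'c, Resilience of perfect matchings and Hamiltonicity in random graph processes, \emph{Random Structures Algorithms} 54 (2019).

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).

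\end{thebibliography}

\end{document}
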